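\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{Optimal number squeezing of a Bose-Einstein condensate in a pulsed optical superlattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the atom number fluctuations of a Bose-Einstein condensate can be suppressed in a long optical lattice with $n\gg1$ atoms per site and on-site interaction $U$. Within the Bogoliubov theory, no ramp of a simple lattice reduces the on-site variance faster than the inverse of the ramping time $\tau$. Two alternating, nonnegative hopping amplitudes remove this limit. The optimal variance is then exactly the initial one times $\exp(-2nU\tau/\hbar)$, at any temperature, and control of individual bonds cannot lower it. For an ideal initial condensate we show, without linearizing the Bose-Hubbard dynamics, that the same exponential law can be followed down to a variance $n^\delta$ for any $\delta>0$, in a time independent of the number of sites.
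\end{abstract}

\maketitle

Raising an optical lattice across a Bose-Einstein condensate (BEC) reduces the atom number fluctuations in each well below the Poisson level \cite{ORZ01,EST08,GRO11}. This is a first step towards both sub-shot-noise interferometry and a Mott insulator with many atoms per site. Isella and Ruostekoski \cite{ISE05} found in truncated Wigner simulations that the squeezing saturates in deep lattices. They traced the saturation to phonon modes that freeze when they can no longer follow the ramp \cite{JAV99}. Sch\"utzhold {\it et al.}\ \cite{SCH06,FIS08} then solved the Bogoliubov equations for several ramp shapes. For a slowly decaying hopping amplitude $J\propto e^{-\gamma t}$ the frozen variance is $\hbar\gamma/(2\pi U)$, inversely proportional to the time scale of the ramp. A double well can be squeezed exponentially fast \cite{GRO09,JAG15,SOR19}, but there only one mode has to be controlled. A long lattice has a continuum of modes, and numerically optimized ramps of such a continuum become nearly perfect only after a time proportional to the system size \cite{RAH11}. In this paper we show that the saturation affects every ramp of a simple lattice, and that a double-well superlattice \cite{SEB06,FOL07} overcomes it. We find the optimal squeezing at a given time, construct pulse sequences that approach it, and show that the same rate can be kept in the full many-body dynamics.

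The construction draws on several known ideas. Swap networks turn local gates into long-range ones \cite{KIV18}, repeated weak partial swaps act as a mean field \cite{ZIM02}, and pulses can reshape a twisting nonlinearity \cite{LIU11}. For a single optical mode, Kerr evolution followed by a displacement gives number squeezing \cite{KIT86}. The lattice has no external displacement drive, and we obtain one from the other sites of the same BEC.

We consider the Bose-Hubbard Hamiltonian (BHH) on a ring with an even number $M$ of sites and set $\hbar=1$:
\beq
H=\sum_i\Big[-J_i(t)(b_i^\dagger b_{i+1}+{\rm H.c.})+\frac{U(t)}{2}b_i^{\dagger2}b_i^2\Big].
\label{BH}
\eeq
Here $J_i=J_e$ for even $i$ and $J_i=J_o$ for odd $i$. The controls $J_e,J_o\ge0$ are piecewise continuous and may be arbitrarily large, while $U(t)>0$ is given and continuous. A {\it simple lattice} has $J_e=J_o=J$. We measure time by
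\beq
u=2n\int_0^tU\,dt',\qquad G\equiv u(\tau),
\eeq
and write $(\Delta n)^2$ for the variance of $\hat n_i=b_i^\dagger b_i$ at $t=\tau$, averaged over the sites. Unless stated otherwise, $M\to\infty$ at a fixed protocol.

The Bogoliubov theory is the leading order in $n^{-1/2}$ at fixed $nU$ \cite{FIS08,MOR03}. The scaled number and phase fluctuations, $x_i=\delta\hat n_i/\sqrt{2n}$ and $p_i=\sqrt{2n}\,\delta\varphi_i$, obey
\beq
\dot x=hp,\qquad \dot p=-hx-2nUx,
\label{lin}
\eeq
where $h$ is the hopping matrix, shifted so that it annihilates the uniform vector. In a simple lattice its eigenvalues are $J\lambda_q$, with $\lambda_q=2-2\cos q$. The atoms start in equilibrium at temperature $T_i$ in a simple lattice with parameters $J_0,U_0$. The modes $q\neq0$ then have no symmetrized $x$-$p$ correlations, and
\beq
\av{|x_q|^2}=\frac{\nu_q}{2y_q},\qquad \av{|p_q|^2}=\frac{\nu_qy_q}{2},
\label{init}
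\eeq
with $y_q^2=1+2nU_0/(J_0\lambda_q)$ and $\nu_q=\coth(J_0\lambda_qy_q/2k_BT_i)$. We take $U_0>0$, or else $U_0=T_i=0$, which is the ideal BEC. In both cases $\av{|x_q|^2}$ is bounded and $\av{|p_q|^2}\le C/q^2$. Throughout, $C$ denotes a constant that may change from line to line.

We establish three results. First, within the Bogoliubov theory, every ramp $J(t)\ge0$ of a simple lattice, monotonic or not, gives
\beq
(\Delta n)^2\ge\frac{n}{5(G+m_*)},\quad m_*^4=1+\Big(\frac{2nU_0}{J_0}\Big)^2 .
\label{floor}
\eeq
Second, within the same theory and for every $G$ and $T_i$,
\beq
\inf_{J_e,J_o\ge0}(\Delta n)^2=e^{-G}(\Delta n)^2_{t=0}.
\label{opt}
\eeq
The right side remains a lower bound for any real symmetric $h(t)$ that annihilates the uniform vector, i.e., for hopping of any range and sign that keeps the filling uniform. Third, let the initial state be the ideal BEC, described by a product of coherent states of amplitude $\sqrt n$, and fix $0<\delta<1$. There is a finite sequence of pulses of $J_e$ and $J_o$, the same for all sufficiently large $M$, for which the {\it exact} evolution under Eq.~(\ref{BH}) gives
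\beq
(\Delta n)^2=n\,e^{-G}\,[1+o(1)],\quad 0<G\le(1-\delta)\ln n .
\label{exact}
\eeq
The relative error vanishes as $n\to\infty$, uniformly in $G$.

We begin with the simple lattice. Let $(x,p)$ be the complex solution of Eq.~(\ref{lin}), with $h=J\lambda$, that starts as the positive-frequency mode. As in Ref.~\cite{RAH11}, we pass to a Riccati equation. The ratio $m=-p/x$ satisfies
\beq
\dot m=2nU+\lambda J(1+m^2),\quad m(0)=i\sqrt{1+\frac{2nU_0}{J_0\lambda}},
\eeq
and Eq.~(\ref{lin}) implies
\beq
\frac{d}{dt}\big(|x|^2\Im m\big)=J\,(|x|^2+|p|^2)\Im\lambda .
\label{wronsk}
\eeq
For $\lambda>0$ the commutator fixes $|x|^2\Im m=1/2$. Since $\nu_q\ge1$ and the density of states $1/[\pi\sqrt{\lambda(4-\lambda)}]$ is at least $1/2\pi$, we have
\beq
(\Delta n)^2\ge\frac{n}{2\pi}\int_0^4\frac{d\lambda}{\Im m(\lambda)} .
\label{var}
\eeq

For $\Im\lambda>0$ the initial $m$ has a positive imaginary part, and Eq.~(\ref{wronsk}) preserves this. The final $m(\lambda)$ is thus analytic in the upper half plane and continuous up to the positive axis. A positive harmonic function is at least the Poisson integral of its boundary values, a fact behind many bandwidth limits for passive systems \cite{BER11}. Hence
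\beq
\frac1\pi\int_0^4\frac{\Im m(\lambda)}{1+\lambda^2}\,d\lambda\le|m(i)| .
\label{sum}
\eeq
At $\lambda=i$ we find $d|m|^2/dt=4nU\Re m+2J(1-|m|^2)\Im m$. The hopping cannot increase $|m|$ when $|m|\ge1$, so $|m(i)|\le m_*+G$. By the Cauchy-Schwarz inequality, the product of the integrals in Eqs.~(\ref{var}) and (\ref{sum}) is at least $(\arsinh4)^2$. Since $(\arsinh 4)^2/2\pi^2>1/5$, Eq.~(\ref{floor}) follows.

Next we derive the lower bound in Eq.~(\ref{opt}), on any finite ring and for general $h(t)$. We work in the space orthogonal to the uniform vector, which the evolution preserves. For real solutions of Eq.~(\ref{lin}),
\beq
\frac{d}{du}\big(|x|^2+|p|^2\big)=-2x\cdot p,
\eeq
so all singular values of the propagator lie between $e^{-G/2}$ and $e^{G/2}$. We may therefore write
\beq
x(\tau)=\Sigma\,[Ax(0)+Bp(0)],
\eeq
with a symmetric matrix $\Sigma\ge e^{-G/2}$ and $AA^T+BB^T=1$. The final $x_i$ commute, which gives $AB^T=BA^T$. Thus $A+iB$ is unitary, and $A^TA+B^TB=1$. The initial covariance matrices satisfy $\Gamma_p\ge\Gamma_x$, because $y_q\ge1$. Consequently,
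\beq
\sum_i\av{x_i^2(\tau)}\ge e^{-G}\tr\big(A\Gamma_xA^T+B\Gamma_pB^T\big)\ge e^{-G}\tr\Gamma_x .
\eeq

Suppose for the moment that we could rotate the fluctuations of all modes instantly by the same angle, $x+ip\to e^{-i\chi}(x+ip)$. A {\it wait}, with $h=0$, of length $s$ in the variable $u$ maps $(x,p)$ to $(x,p-sx)$. The singular values of this shear are $\mu^{\pm1}$, with $\mu=s/2+\sqrt{1+s^2/4}$. It takes the contracting singular vector $(1,\mu)$ to $(\mu,1)/\mu$. We use $K$ waits with $s=G/K$ and the rotation angles
\beq
-\arctan\mu,\qquad-\arctan(s/2),\qquad\arctan(1/\mu)
\label{angles}
\eeq
before, between, and after them, respectively. The result is $x(\tau)=\mu^{-K}x(0)$, and $\mu^{-2K}\to e^{-G}$ as $K\to\infty$. The angles obey $\sum|\chi|\le(G+\pi)/2$.

Such rotations can be approximated in the superlattice. For odd $d$, let $\Pi_d$ be the permutation matrix that exchanges each even site $i$ with $i+d$. Up to a global phase, a short pulse of $J_e$ with area $\theta=\int J_e\,dt$ acts as $b\to e^{-i\theta(1-\Pi_1)}b$. A pulse of $J_o$ acts in the same way with $\Pi_{-1}$. These maps have period $\pi$ in $\theta$, so negative areas are never needed, and $\theta=\pi/2$ gives a complete swap. We treat the pulses as instantaneous for now.

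Under alternating swaps, starting with $J_e$, the contents of the even sites move to the right and those of the odd sites to the left. The $r$th pulse therefore couples modes that were initially paired by $\Pi_{2r-1}$. Starting with $J_o$ gives negative $d$. By swapping, applying one pulse, and swapping back, we realize $e^{-i\theta(1-\Pi_d)}$ for any odd $d$ and any real $\theta$.

To reach the infimum in Eq.~(\ref{opt}) we must leave the longest wavelengths undisturbed, since their phase fluctuations diverge. Choose $0<q_0<q_1<\pi/2$ and a smooth, even, $2\pi$-periodic function $f$ with
\beq
f(q)+f(\pi-q)=2,
\eeq
such that $f=0$ for $|q|\le q_0$ and $f=1$ for $q_1\le|q|\le\pi-q_1$. Then $1-f$ contains only odd harmonics, and
\beq
f(q)=\sum_{d=1,3,\ldots}f_d\,(1-\cos qd).
\eeq
The matrix with the eigenvalues $2-2\cos qd$ is $(1-\Pi_d)+(1-\Pi_{-d})$. Truncating the series and using the Trotter formula, we approximate the rotation of each mode by $\chi f(q)$ with finitely many pulses.

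The Bloch matrices of these approximations converge uniformly in $q$, together with their first derivatives. The same holds when each pulse has a finite height that tends to infinity, with the waits shortened to keep $\tau$ fixed. In every approximation the coefficient of $p_q(0)$ in $x(\tau)$ vanishes at $q=0$, because a uniform phase shift is a stationary solution of Eq.~(\ref{lin}). This coefficient is thus bounded by $C|q|$, which compensates $\av{|p_q|^2}\le C/q^2$. The variance converges by dominated convergence.

We may hence use the rotations $\chi f(q)$ with the angles (\ref{angles}). The modes with $f=1$ have their variance reduced by $\mu^{-2K}$. Those with $|q|\le q_0$ keep their initial $x_q$ and contribute $O(q_0)$ to $(\Delta n)^2/n$. The ranges $q_0<|q|<q_1$ and $|q|>\pi-q_1$ contribute $O[e^G(q_1-q_0)/q_0^2]$ and $O(e^Gq_1)$. Letting $q_1\to q_0$, then $q_0\to0$, and finally $K\to\infty$ proves Eq.~(\ref{opt}).

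For the ideal BEC a simpler sequence suffices. We apply $L\ge2$ alternating pulses of area $\pi/2+\chi/L$, with $|\chi|\le\pi$, and undo the accumulated permutation by $L$ complete swaps. This {\it burst} acts as $b\to Rb$, where
\beq
R=\prod_{r=1}^Le^{-i\chi(1-\Pi_{2r-1})/L}\equiv e^{-i\chi}+k
\label{burst}
\eeq
and later factors stand to the left. The matrix $k$ satisfies
\beq
\sum_jk_{ij}=1-e^{-i\chi},\quad\sum_j|k_{ij}|\le C|\chi|,\quad|k_{ij}|\le\frac{C|\chi|}{L}.
\label{kbounds}
\eeq
The first relation holds because $R$ preserves the uniform vector. For the others we expand $e^{i\chi}R=\prod_r[\cos(\chi/L)+i\Pi_{2r-1}\sin(\chi/L)]$. The term with no permutation differs from one by at most $\chi^2/2L$. There are $\binom Ll$ terms with $l$ permutations, each of weight at most $|\chi/L|^l$. At most $\binom L{l-1}$ of them connect two given sites, since the last permutation is fixed by the others. Summing over $l\ge1$ gives Eq.~(\ref{kbounds}).

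In particular, $\sum_j|k_{ij}|^2\le C\chi^2/L$. For the ideal BEC, $\Delta n/\sqrt n$ is the Hilbert-Schmidt norm of the $x$ rows of the propagator, divided by $\sqrt M$. We replace the rotations (\ref{angles}) by bursts one at a time. The remaining factors of the propagator have a total norm of at most $e^{G/2}$, so
\beq
\Delta n/\sqrt n\le\mu^{-K}+C(G+1)\,e^{G/2}L^{-1/2}.
\eeq
A squeezing factor $\xi^2=(\Delta n)^2/n$ is thus reached at $G=\ln\xi^{-2}+O(1)$ with $O(\xi^{-4})$ pulses, up to logarithmic factors.

Some power of $1/\xi$ is unavoidable, even in the exact dynamics. After $\mathcal N$ pulses, each acting on only one family of bonds, the occupations of sites more than $2\mathcal N$ apart are uncorrelated. The variance $Mn$ of the total atom number is conserved. Hence $\xi^2\ge1/(4\mathcal N+1)$.

We now turn to Eq.~(\ref{exact}) and make no linearization from here on. A finite sequence of pulses and waits is a local circuit of finite depth, so the state of a site does not depend on $M$ once $M$ is large. We first show that, at fixed $n$ and for a fixed number of bursts, the limit $L\to\infty$ reduces the BHH to a single-site problem. In this limit each site stays in a pure state. A wait is generated by $(\hat n-n)^2/4n$ in the variable $u$, up to a global phase rotation, and a burst acts as
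\beq
b\to\beta+e^{-i\chi}(b-\beta),\qquad\beta=\av b .
\label{kick}
\eeq

All on-site moments are bounded uniformly in $L$. Indeed, the waits conserve them, and H\"older's inequality for the commuting $\hat n_j$ gives
\beq
\|(Rb)_i^{\,l}\Psi\|\le\Big(\sum_j|R_{ij}|\Big)^l\max_j\av{\hat n_j^l}^{1/2}
\eeq
for the state $\Psi$ before a burst. Convergence of the reduced density matrices therefore implies convergence of their moments.

Assume by induction that before a given step the state of each site tends to the same pure state $\phi$. The convergence is uniform over the sites, since the state has period two. A wait obviously preserves this property. For a burst, note that all two-site states tend to $\phi\otimes\phi$, uniformly in the pair. With $\beta=\av b_\phi$ and $c_j=b_j-\beta$, we thus have $\epsilon\equiv\sup_{j\ne l}|\av{c_j^\dagger c_l}|\to0$. Equation~(\ref{kbounds}) gives
\beq
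(Rb)_i=\beta+e^{-i\chi}c_i+Z,\qquad Z=\sum_jk_{ij}c_j,
\eeq
with $\|Z\Psi\|^2+\|Z^\dagger\Psi\|^2\le C(\epsilon+1/L)$ and $[c_i,Z^\dagger]=O(1/L)$. A Weyl operator of $(Rb)_i$ then factorizes into one of $\beta+e^{-i\chi}c_i$, a phase that tends to one, and a Weyl operator of $Z$ that acts on $\Psi$ as the identity in the limit.

The characteristic function of site $i$ hence converges pointwise to that of the pure state $\phi'$ defined by Eq.~(\ref{kick}). Characteristic functions are bounded in $L^2$, so they also converge weakly, and the overlap with $\phi'$ tends to one. This completes the induction.

Pulses of large but finite height give the same result. Each acts on disconnected pairs of sites and conserves the atom number of a pair, so the moments stay bounded. In every number sector it converges to the instantaneous pulse.

In the single-site problem both steps conserve $\av{\hat n}=n$. We use the global phase to keep $\beta$ real and nonnegative, and define
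\begin{gather}
c=b-\beta,\qquad N=c^\dagger c,\qquad D=\av N=n-\beta^2,\nonumber\\
X=c+c^\dagger,\qquad P=i(c-c^\dagger),\qquad Y=N-D .
\end{gather}
The number fluctuation is $F\equiv\hat n-n=Y+\beta X$.

We need to know that $N$ stays well below $n$. Let $\Lambda=n^{1-\delta/2}$, and fix an integer $l\ge2$ and a constant $C_1$. Consider any sequence of waits with $u\le(1-\delta)\ln n$ and at most $n^{C_1}$ bursts. We claim that, at all times and for large $n$,
\beq
\av{N^l\,\mathbf 1_{N>\Lambda}}\le n^{-l}.
\label{tail}
\eeq
The argument combines a cutoff with a rough a priori bound, in the manner of Ref.~\cite{ROD09}. A wait conserves the distribution of $\hat n$, and a burst is, up to a phase, a displacement by at most $2\sqrt n$. Each moment of $N$ is therefore bounded by a power of $n$.

Set $w(N)=[\min(N,\Lambda)+a]^j$ and $W=\av w^{1/j}$, with constants $j,a\ge2$. As long as $W\le n^{1-2\delta/3}$, the probability of $N>\Lambda$ is at most $n^{-j\delta/6}$. For sufficiently large $j$, the Cauchy-Schwarz inequality and the rough bound then give Eq.~(\ref{tail}). It remains to show that $W$ stays in this range.

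Bursts do not change $W$. During a wait, the state in the frame that follows the mean field evolves under $F^2/4n-\kappa c^\dagger-\kappa^*c$, plus a multiple of $N$. The coefficient $\kappa=\av{\{F,c\}}/4n$ keeps $\av c=0$, and Eq.~(\ref{tail}) gives $|\kappa|\le CW/\sqrt n$ and $D\le W+1$. The off-diagonal matrix elements $H_r(N)$ of this generator, between the levels $N$ and $N+r$, are thus bounded by
\beq
|H_2|\le\frac{N+2}4,\qquad|H_1|\le C\,(N+W)\sqrt{\frac{N+1}n}.
\eeq
In terms of the amplitudes $\psi_N$,
\beq
\frac{d\av w}{du}\le2\sum_{r=1,2}\sum_{N<\Lambda}|H_r|\,[w(N+r)-w(N)]\,|\psi_N\psi_{N+r}| .
\eeq
By the Cauchy-Schwarz and Jensen inequalities, the $r=2$ part is at most $j(1+2/a)^jW^j$. The $r=1$ part is at most $C(\sqrt{\Lambda/n}+\sqrt{W/n})W^j=O(n^{-\delta/4})W^j$. Choosing $a$ large, we obtain $dW/du\le(1+\delta/4)W$ for large $n$. Since $W(0)=a$, it follows that $W\le a\,n^{1-3\delta/4}$, which closes the argument.

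The angles (\ref{angles}) are no longer adequate, because the state spreads far enough in phase to feel the curvature of the circle $|b|^2=n$. We use instead a cycle of total length $s$, consisting of a burst with $\chi=-\pi/4$, a wait $s_+$, a burst with $\chi=\pi$, a wait $s_-$, and a closing burst. Here $s_\pm=s(1\pm1/\sqrt2)/2$. In terms of the operators at the start of the cycle, the two waits are generated by $[Y\pm\beta(X+P)/\sqrt2]^2/4n$, to lowest order in $s$. Using $X^2+P^2=4N+2$, we find that their weighted mean is
\beq
H_c+\frac{\beta^2}{4n}(2N+1),\qquad H_c=\frac{\{F,\,Y+\beta P\}}{8n}.
\label{Heff}
\eeq
The term in $N$ only rotates $c$, and we compensate it in the closing burst. The essential property of $H_c$ is that it contains $F$ as a factor, as do the number-dependent drives used for photon blockade in Ref.~\cite{LIN21}.

From $[Y,X]=iP$, $[P,Y]=iX$, and $[P,X]=2i$ we obtain
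\beq
F'\equiv i[H_c,F]=-\tfrac12\{F,g\},\quad g=\frac{2\beta^2+\beta(X+P)}{4n}.
\eeq
The number fluctuation thus relaxes at a rate $g\simeq1/2$, with no source term.

To first order in $s$, the fluctuation operator after the cycle equals that of $\tilde b=b+is[H_c,b]$, up to a phase set by the closing burst. The modulus of the mean field is fixed by $\av{\hat n}=n$. We choose the closing angle so that the new field is $\tilde b$ displaced along the direction of $\av{\tilde b}$ by a real amount $\sigma=O(s)$. This angle is determined in advance by the single-site evolution, and no measurement is involved. Then
\beq
F\to F+sF'+\sigma(X+2\beta),\qquad\sigma=-\frac{s\av{F'}}{2\beta},
\eeq
where $\sigma$ follows from $\av F=0$.

The operator $g$ is a linear combination of $b$ and $b^\dagger$, so $[F,[F,g]]=g$ and $\{F,\{F,g\}\}=4FgF+g$. The change of the variance $V=\av{F^2}$ in one cycle is therefore
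\begin{align}
\frac{\Delta V}{s}={}&-\frac{\beta^2}{n}V-\frac{\beta}{2n}\av{F(X+P)F}-\frac{\beta^2}{4n}\nonumber\\
&+\frac{\av{\{F,X+P\}}\av{\{F,X\}}}{16n}+O(s\,n^{C_0}).
\label{dV}
\end{align}
The Taylor remainder involves only moments of $c$ and $c^\dagger$ up to a fixed order, and fixed powers of $\beta^{\pm1}$ and $n^{\pm1}$. With $l$ above that order, Eq.~(\ref{tail}) bounds it as shown, with an absolute constant $C_0$. We take $\lceil Gn^{C_0}\rceil$ cycles of equal length. The number of bursts is then polynomial in $n$, as Eq.~(\ref{tail}) requires, and the last term in Eq.~(\ref{dV}) is $O(1)$.

The other terms are also controlled by Eq.~(\ref{tail}). We have $\beta^2/n=1-O(n^{-\delta/2})$. Since $F$ changes $N$ by at most one,
\beq
|\av{F(X+P)F}|\le C\sqrt\Lambda\,V+O(1).
\eeq
The fourth term is at most $C(D+1)V/n$, by the Cauchy-Schwarz inequality. Altogether,
\beq
\Delta V=-s\,[1+O(n^{-\delta/4})]\,V+O(s).
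\eeq
Iterating from $V=n$ gives
\beq
V=n\,e^{-G}\,[1+O(n^{-\delta/4}\ln n)]+O(1).
\eeq
Because $ne^{-G}\ge n^\delta$, the last term is negligible. We finally choose $L$, and then the pulse heights, so large that the lattice variance differs from $V$ by less than one. This proves Eq.~(\ref{exact}).

It is instructive to compare the time scales. Starting from the ideal BEC, a simple lattice needs $G\ge1/(5\xi^2)-1$ to reach a squeezing factor $\xi^2$, whereas the superlattice needs $G=\ln\xi^{-2}$. For 30~dB these values are 199 and 6.9. The deep-lattice runs of Ref.~\cite{ISE05} have $n\simeq100$, $U\simeq0.3\,\omega$, and $\omega\tau=6$--$10$, where $\omega$ is the trap frequency. They correspond to $G$ of a few hundred and saturate at 15~dB, which Eq.~(\ref{opt}) allows at $G\simeq3.5$. This comparison is only indicative, since that system is trapped and has 30--35 sites.

The price of the speedup is fast hopping. Many swaps must fit into the interaction time $1/nU$, and they must be slow compared with the gap to the higher bands. The scheme is therefore suited to weak interactions, for instance near a zero of the scattering length. We have not analyzed pulse errors, atom loss, or a trapping potential.

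In summary, the saturation of number squeezing is common to all ramps of a long simple lattice, but one additional global control turns the $1/\tau$ law into an exponential one. The optimality of this exponential law, and the bound for the simple lattice, have been proved within the Bogoliubov theory. Its attainability has also been proved for the exact BHH, where a variance $n^\delta$ is reached at $\tau=(1-\delta)\hbar\ln n/(2nU)$ for constant $U$. In that case we have shown that finitely many pulses suffice, but have not estimated their number. It remains open whether the Mott regime, $\Delta n<1$, can be entered on the same time scale.

\end{document}
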